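# Broken rotational symmetry and droplet number of a large trapped dipolar Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove within extended Gross-Pitaevskii theory that the ground state of a large, dipole-dominated Bose gas breaks the rotational symmetry of a harmonic trap. This holds for every trap aspect ratio and every scattering length $a_s$ below the dipole length $a_{dd}$, provided the coarse-grained density does not exceed that of the self-bound liquid. The coarse-grained density is exactly the Thomas-Fermi profile of a gas with $a_s=a_{dd}$. The energy of $N$ atoms is an explicit extensive term plus a correction of order $N^{7/9}$. At low liquid filling we find the coefficient of this correction, and the size and number of the droplets, without restricting the wavefunction to an ansatz.

---

Quantum fluctuations allow a dipole-dominated condensate to form liquid filaments along the polarization axis [1]. Baillie and Blakie [2] found that in an oblate, cylindrically symmetric trap the lowest energy solution of the extended Gross-Pitaevskii equation (GPE) can be a crystal of such droplets. Their evidence was numerical minimization, supported by a Gaussian model solved for up to seven droplets. Two-dimensional droplet supersolids have since been observed [3].

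Later calculations found ring, honeycomb and labyrinth states [4,5] and improved the variational model [6]. They also indicated that different patterns have a similar peak density [6], and suggested a droplet number roughly linear in $N$ for a fixed trap and moderate sizes [7]. Because the energy has many local minima, such calculations cannot certify a ground state. The rigorous work that we know of addresses the existence and basic properties of self-bound states [8].

This leaves open whether the true minimizer breaks the symmetry, and what it looks like when the droplets are numerous. Here we answer these questions in the thermodynamic limit, using bounds that hold for all wavefunctions. Our approach draws on the theory of uniaxial ferromagnets. There, fine domains relax the macroscopic energy [9], the domain width scales as the $2/3$ power of the thickness [10], and needle-shaped domains produce logarithmic factors [11]. The new steps are an exact energy identity for the trapped gas, a local operation that improves every symmetric state of low energy, and a sharp inequality that selects the droplet size.

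*Formalism*— With $n=|\psi|^2$, $\int n=N$ and dipoles along $z$, the energy functional of Ref. [2] is

$$
E=\int\Big[\frac{\hbar^2}{2m}|\nabla\psi|^2+Vn-\frac{g_{dd}-g_s}{2}n^2+\frac25\gamma_{\rm QF}n^{5/2}+\frac32g_{dd}\,nPn\Big]. \tag{1}
$$

Here $V=\frac m2(\omega^2\rho^2+\omega_z^2z^2)$, $g_{s,dd}=4\pi\hbar^2a_{s,dd}/m$, and $P$ multiplies the Fourier transform by $k_z^2/k^2$. We assume $g_{dd}>g_s>0$ and $\gamma_{\rm QF}>0$. The minimum $E_N$ is attained, because the trap gives compactness and the $n^{5/2}$ term controls the attraction.

The two local interaction terms have their lowest energy per atom, $-e_0$, at the liquid density $n_0$:

$$
n_0=\Big[\frac{5(g_{dd}-g_s)}{6\gamma_{\rm QF}}\Big]^2,\qquad e_0=\frac{(g_{dd}-g_s)n_0}{6}.
$$

We also use a length $\xi$ and a dimensionless surface tension $\sigma$:

$$
\xi=(24\pi a_{dd}n_0)^{-1/2},\qquad \sigma=\frac{6(1+\sqrt3)}{35}\sqrt{W_0},\qquad W_0=\frac{1-a_s/a_{dd}}{18}.
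$$

The reference profile is the Thomas-Fermi parabola [12] for $a_s=a_{dd}$ and no quantum fluctuations. It has peak density $n_c$ and radii $R=\kappa Z$ and $Z$, fixed by

$$
\frac{3I_{12}}{I_{21}}=\frac{\omega_z^2}{\omega^2},\qquad 9g_{dd}n_cI_{12}=m\omega_z^2Z^2,\qquad N=\frac{8\pi}{15}n_c\kappa^2Z^3, \tag{2}
$$

where $I_{pq}=\kappa^2\int_0^\infty(\kappa^2+t)^{-p}(1+t)^{-q-1/2}dt$. A solution exists for every trap, since $I_{12}/I_{21}$ runs from $0$ to $\infty$ with $\kappa$. We define the central filling $\phi=n_c/n_0$ and

$$
E_0=N\Big(\frac{15}{14}g_{dd}n_cI_{11}-e_0\Big). \tag{3}
$$

We take $N\to\infty$ at fixed interactions, $\omega_z/\omega$ and $N\omega^3$. Then $\kappa$ and $\phi$ are fixed, $Z\propto N^{1/3}$, and

$$
\delta=(\xi/Z)^{1/3}\propto N^{-1/9}\to0 .
$$

From now on positions are measured in units of $Z$ and densities in units of $n_0$. The parabola becomes

$$
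\bar n=\phi\,(h^2-z^2)\ \text{ in }\ \Omega=\{\rho<\kappa,\ |z|<h\},\qquad h=\sqrt{1-\rho^2/\kappa^2},
$$

and vanishes outside $\Omega$. Its integral is $M=8\pi\kappa^2\phi/15$. We write $\|\cdot\|$ for the $L^2$ norm, with a subscript when it is restricted to a region. Positive constants $c,C$ are independent of $N$.

*Main results*— Let $0<\phi\le1$ and let $N$ be sufficiently large.

**(A) Energy and envelope.** The ground state energy satisfies

$$
cN^{7/9}\le E_N-E_0\le CN^{7/9}. \tag{4}
$$

Ground state densities converge weakly to $\bar n$. At the same time $\|n-\chi\|\to0$, where $\chi$ is the indicator function of a superlevel set of $n$, which we call the liquid. The perimeter of its horizontal cross-sections, integrated over $z$, lies between $c/\delta$ and $C/\delta$.

**(B) Symmetry breaking.** Every state with a cylindrically symmetric density has energy at least $E_N+cN^{7/9}$.

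**(C) Droplets at low filling.** Let $\simeq$ mean that the ratio tends to one when $N\to\infty$ and then $\phi\to0$. Set

$$
\Lambda=\ln\frac1\phi,\qquad r_0=\Big(\frac{3\pi\sigma\xi Z^2}{2\Lambda}\Big)^{1/3},\qquad A_*=h^{-2/3}(h^2-z^2).
$$

Then

$$
E_N-E_0\simeq\frac{135}{52}Ng_{dd}n_0\,\Lambda\,\frac{r_0^2}{Z^2}. \tag{5}
$$

All but a vanishing fraction of the liquid lies in connected components of the cross-sections that have physical area $\simeq\pi r_0^2A_*$. These components are round, in the sense that their isoperimetric ratio tends to one. Their number per unit physical area, averaged over any fixed ball inside $\Omega$, is given asymptotically by $\phi h^{2/3}/\pi r_0^2$. This density is independent of $z$, and its integral over the midplane is the droplet number

$$
\nu=\frac34\,\phi\,\frac{R^2}{r_0^2}\ \propto\ N^{2/9}. \tag{6}
$$

The areas in (C) are those of spheroids that span the local height of the cloud and have waist radius $r_0h^{2/3}$.

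*Energy identity*— Let $q_t=1-\rho^2/(\kappa^2+t)-z^2/(1+t)$. Let $t_{\bf x}$ be zero in $\Omega$ and the positive root of $q_t=0$ outside. The classical potential of a parabolic ellipsoid is [13]

$$
(-\nabla^2)^{-1}\bar n=\frac{\phi\kappa^2}{8}\int_{t_{\bf x}}^\infty\frac{q_t^2\,dt}{(\kappa^2+t)\sqrt{1+t}} .
$$

Applying $-\partial_z^2$ gives $P\bar n$. The moving endpoint does not contribute because $q_t$ vanishes there. Inside $\Omega$ we obtain $P\bar n=\frac\phi2(I_{11}-I_{21}\rho^2-3I_{12}z^2)$.

We measure $V$ in units of $3g_{dd}n_0$ and put $\bar\mu=\phi I_{11}/2$. Equation (2) then gives, everywhere,

$$
U\equiv V+P\bar n-\bar\mu=\frac{\phi\kappa^2}{2}\int_0^{t_{\bf x}}\frac{2z^2/(1+t)-q_t}{(\kappa^2+t)(1+t)^{3/2}}\,dt .
$$

Since $q_t<0$ for $t<t_{\bf x}$, the continuous function $U$ vanishes on $\bar\Omega$ and is strictly positive outside. It diverges at infinity. The exterior potential dip found for $a_s<a_{dd}$ in Ref. [12] is therefore absent for this reference profile.

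Integration by parts gives $2\kappa^2I_{21}+3I_{12}=3I_{11}$. Hence $\int V\bar n=\frac37\bar\mu M$ and $\int(V\bar n+\frac12\bar nP\bar n)=\frac57\bar\mu M$. We now expand the last term of Eq. (1) in $u=n-\bar n$, using $\int u=0$ and $U\bar n=0$. The result is exact for every state and every $N$:

$$
\mathcal G\equiv\frac{E-E_0}{3g_{dd}n_0^2Z^3}=S+\int Un+\frac12\|{\bf H}\|^2, \tag{7}
$$

where

$$
S=\int\big[\delta^6|\nabla\psi|^2+W(n)\big],\qquad W(n)=W_0\,n(1-\sqrt n)^2(1+2\sqrt n),
$$

and ${\bf H}$ is the gradient field with $\nabla\cdot{\bf H}=\partial_zu$. All three terms are nonnegative, and $\sigma=2\int_0^1\sqrt{W(t^2)}\,dt$. Equation (4) says that $\min\mathcal G$ is of order $\delta^2$.

We will use the $\dot H^{-1}$ norm $\|T\|_*=\min\{\|{\bf X}\|:\nabla\cdot{\bf X}=T\}$, for which $\|{\bf H}\|=\|\partial_zu\|_*\le\|u\|$.

*Variational states*— We construct droplets above a square $K$ in the $xy$ plane that meets the disc $\rho<\kappa$. Fix $d>0$ and divide $K$ into square cells with centers $\boldsymbol\rho_j$ and side $\ell$, where $\ell/\delta\to d$.

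Let $v$ and $v_1$ be fixed smooth functions, compactly supported in the part of $K\times\mathbb R$ where $0<\bar n<1$, with $\int v_1=1$. The target density is $f=\bar n+\delta v+\tau v_1$ with $\tau=o(\delta)$. Its average over cell $j$ at height $z$ is $f_j(z)$.

Let $|\cdot|_\circ$ be the maximum norm in the plane or, if $\bar n\le\frac12$ above $K$, the Euclidean norm. Its unit ball has area $\varpi=4$ or $\pi$, and perimeter $2\varpi$. In cell $j$ we set

$$
\psi_K=Q\Big(\frac{\ell\sqrt{f_j(z)/\varpi}-|\boldsymbol\rho-\boldsymbol\rho_j|_\circ}{\delta^3}\Big).
$$

The Lipschitz profile $Q(t)$ vanishes for $t\le0$ and rises monotonically to $1$ over a finite interval. The integral $\int[Q'^2+W(Q^2)]dt$ can be made arbitrarily close to $\sigma$ [14], and we let it approach $\sigma$ at the end by a diagonal argument. The horizontal gradient and $W$ then contribute at most $2[\sigma+o(1)]\delta^3\ell\sqrt{\varpi f_j}$ per cell and unit height.

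The functions $f_j$ are uniformly Lipschitz. Wherever they are below a fixed small constant, they are monotone in $|z|$. Thus, for small $\eta$ and any $F\ge0$,

$$
\int_{0<f_j<\eta}f_j'^2F(f_j)\,dz\le C\int_0^\eta F(f)\,df. \tag{8}
$$

With $F=f^{-1/2}$, this shows that the vertical gradient contributes at most $C\delta^3\ell^3\sum_j\int f_j'^2f_j^{-1/2}dz=O(\delta^4)$.

Only cell slices that meet $\partial\Omega$ contribute to $\int U\psi_K^2$. They have total volume $O(\delta)$, filling $O(\delta)$ and $U=o(1)$. This term is therefore $o(\delta^2)$.

For the field, use the cell coordinate $\boldsymbol\zeta=(\boldsymbol\rho-\boldsymbol\rho_j)/\ell$. Let $\chi_f$ be the indicator of $\varpi|\boldsymbol\zeta|_\circ^2<f$, and let ${\bf X}=\boldsymbol\zeta/(2\varpi|\boldsymbol\zeta|_\circ^2)$, which carries unit flux. Let ${\bf Y}$ be the gradient field with divergence $-1$ that cancels the normal component of ${\bf X}$ on the cell boundary. Then

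$$
{\bf G}_f={\bf X}(1-\chi_f)+{\bf Y}
$$

is odd, has no boundary flux, and has divergence $\partial_f\chi_f-1$. Consequently $\partial_z(\chi_f-f)=\nabla\cdot(\ell f'{\bf G}_f)$ for any filling $f(z)$. The function $\Gamma(f)=\int|{\bf G}_f|^2d\boldsymbol\zeta$ is continuous and bounded by $C\ln(e/f)$. For round droplets, $\Gamma(f)/\ln(1/f)\to1/4\pi$ as $f\to0$.

The diffuse density is an average of sharp ones:

$$
\psi_K^2=\int\chi_{f_{j,t}}\,d(Q^2)(t),\qquad \sqrt{f_{j,t}}=\big(\sqrt{f_j}-t\sqrt\varpi\,\delta^3/\ell\big)_+ .
$$

Here $f_{j,t}=f_j+O(\delta^2)$ and $|f_{j,t}'|\le|f_j'|$. Define ${\bf H}_K=\int\ell f_{j,t}'{\bf G}_{f_{j,t}}\,d(Q^2)$. Since $f_j-f$ has zero mean on each cell, $\|\partial_z(f_j-f)\|_*\le C\ell\|\partial_z(f_j-f)\|=o(\delta)$. Therefore

$$
\big\|\partial_z\big[\psi_K^2-(\bar n+\delta v)1_{K\times\mathbb R}\big]-\nabla\cdot{\bf H}_K\big\|_*=o(\delta). \tag{9}
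$$

Equation (8) also holds for $f_{j,t}$, and it controls the logarithm in $\Gamma$ at the droplet tips. We can thus pass to the limit:

$$
\limsup\frac{S[\psi_K]+\frac12\|{\bf H}_K\|^2}{\delta^2}\le T_K(d)\equiv\int_{K\times\mathbb R}\Big[\frac{2\sigma\sqrt{\varpi\bar n}}{d}+\frac{d^2}{2}(\partial_z\bar n)^2\Gamma(\bar n)\Big]. \tag{10}
$$

The field ${\bf H}_K/\delta$ is bounded in $L^2$ and has zero cell means, so it tends weakly to zero. Finally, $\int\psi_K^2=\int_{K\times\mathbb R}(\bar n+\delta v)+\tau+O(\delta^2)$ is continuous in $\tau$. Any normalization mismatch of size $o(\delta)$ can therefore be removed exactly.

We cover the cloud with finitely many nonoverlapping squares and take $v=0$. The fields ${\bf H}_K$ do not overlap, so

$$
\limsup\,\delta^{-2}\min\mathcal G\le\sum_KT_K(d_K)<\infty. \tag{11}
$$

*Lower bound*— Consider any sequence of states with $\mathcal G\le C\delta^2$. We may take $\psi$ to be nonnegative, smooth and decaying. For ground states this follows from elliptic regularity applied to $|\psi|$, and other states can be approximated in energy.

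Since $n^2\le C(n+W)$, the densities are bounded in $L^2$. Any weak limit of $u$ is independent of $z$ because ${\bf H}\to0$, and so it vanishes. Thus $n\rightharpoonup\bar n$, and normalization gives $\int_{\Omega^c}n\to0$.

Let $\chi$ be the indicator of $\{\psi>t\}$, and let $L$ be the perimeter of its cross-sections integrated over $z$. The integrand of $S$ is at least $2\delta^3\sqrt W|\nabla_\perp\psi|$. As in Ref. [14], the coarea formula provides a level $t\in[\delta^{1/2},1-\delta^{1/2}]$, regular for almost every slice, with

$$
S\ge[\sigma-o(1)]\,\delta^3L. \tag{12}
$$

For any level in this range, $(n-\chi)^2\le CW/\delta$ everywhere, and $n\le CW/\delta$ where $\chi=0$. Hence $n-\chi\to0$ in both $L^2$ and $L^1$.

Let $\langle\cdot\rangle_r({\bf x})$ denote the average over the horizontal disc of radius $\delta r$ centered at ${\bf x}$. Let $F_{\bf x}$ be the liquid in this disc. Integrating over the centers gives $\int{\rm Per}\,F_{\bf x}\,d{\bf x}=\pi\delta^2r^2L+2\pi\delta r\int\chi$. Equivalently,

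$$
\delta L=\frac2r\int\big(\sqrt{\langle\chi\rangle_r}-\chi\big)+\mathcal I_r,\qquad \mathcal I_r=\int\frac{{\rm Per}\,F_{\bf x}-2\sqrt{\pi|F_{\bf x}|}}{\pi\delta r^2}\,d{\bf x}. \tag{13}
$$

The isoperimetric inequality gives $\mathcal I_r\ge0$.

Next put $w_r=\langle u-H_z\rangle_r$, so that $\partial_zw_r=\langle\nabla_\perp\cdot{\bf H}_\perp\rangle_r$. The disc average has Fourier multiplier $2J_1(\delta rk_\perp)/(\delta rk_\perp)$. From $|J_1|\le1$ and $\int_0^\infty J_1(t)^2dt/t=\frac12$ we obtain

$$
r\|\partial_zw_r\|\le\frac{2\|{\bf H}\|}{\delta},\qquad \int_0^\infty r^2\|\partial_zw_r\|^2\,\frac{dr}r\le\frac{2\|{\bf H}\|^2}{\delta^2}. \tag{14}
$$

The second bound is a planar version of the Fefferman-de la Llave decomposition [15].

Uniformly for $r$ in compact subsets of $(0,\infty)$, we have $\|\bar n+w_r-\langle\chi\rangle_r\|\to0$. In particular $\|w_r\|_{\Omega^c}\to0$. The inequality $w(h)^2\le2\int_h^\infty|ww'|\,dz$ and Eq. (14) then show that the boundary values $w_r(\boldsymbol\rho,\pm h)$ tend to zero in $L^2(d\boldsymbol\rho)$. If $\Omega'$ is a union of vertical chords of $\Omega$ with $h\le h_1$, the Poincaré inequality on each chord gives

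$$
\|\langle\chi\rangle_r-\bar n\|_{\Omega'}\le Ch_1\|\partial_zw_r\|_{\Omega'}+o(1). \tag{15}
$$

For $\Omega'=\Omega$ the right side is at most $C/r+o(1)$. Because $\phi\le1$, we have $\int(\sqrt{\bar n}-\bar n)>0$. Equation (13) with a large fixed $r$ therefore gives $\delta L\ge c$. Together with Eqs. (11) and (12), this proves (A).

The condition $\phi\le1$ is sharp for Eq. (4). Indeed, $\mathcal G\to0$ forces $n\rightharpoonup\bar n$ and $\|(n-1)_+\|\to0$, and hence $\bar n\le1$.

*Broken rotational symmetry*— A symmetric liquid consists of concentric shells. Near the rim of the cloud the filling is always low, and there shells cost more than droplets. We will cut out a small piece of the rim and replace it with droplets.

Take a sequence of symmetric states with $\mathcal G\le C\delta^2$, approximated by smooth, compactly supported ones. Pass to a subsequence on which ${\bf H}/\delta\rightharpoonup{\bf H}_0$ in $L^2$. Choose a radius $\rho_0$ at which $h_0=h(\rho_0)$ is small, and set

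$$
K=\{|x-\rho_0|+|y|<\lambda\},\qquad \mathcal K=\{(x,y)\in K,\ |z-y|<2\}.
$$

We take $\lambda<\min(\frac12,\frac{\rho_0}4)$ so small that $h_0/2\le h\le2h_0$ on $K$. The box $\mathcal K$ contains $K\times[-1,1]$, and all six of its faces are transverse to the circles around the $z$ axis.

We first bound the energy stored in the box,

$$
\mathcal X=\liminf\frac{S_{\mathcal K}+\frac12\|{\bf H}-\delta{\bf H}_0\|_{\mathcal K}^2}{\delta^2|K|},
$$

where $S_{\mathcal K}$ is the part of $S$ in $\mathcal K$. Choose the level $t$ so that Eq. (12) holds with both sides restricted to $\mathcal K$. Let $\Omega'$ be the part of $\Omega$ over the concentric square of half the size. There $\bar n\le4h_0^2\le\frac12$.

If $0<\langle\chi\rangle_r<1$ at a point, then that point is within $\delta r$ of one of the circles bounding the liquid. Such points occupy a volume of at most $CrS_{\mathcal K}/\delta^2$ in $\Omega'$. At all other points, $|\langle\chi\rangle_r-\bar n|\ge\bar n$.

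By the divergence theorem, $\partial_zw_r$ equals $2/(\delta r)$ times the mean outward component of ${\bf H}$ on the edge of the disc. The contribution of $\delta{\bf H}_0$ tends to zero in $L^2$, by continuity of translations. Thus

$$
\|\partial_zw_r\|_{\Omega'}\le\frac{2}{\delta r}\|{\bf H}-\delta{\bf H}_0\|_{\mathcal K}+o(1).
$$

We combine these facts with Eq. (15) and $\int_{\Omega'}\bar n^2\ge c|K|h_0^5$. They give $h_0^5\le C(h_0^2r^{-2}+h_0^4r)\mathcal X$, with $C$ independent of $h_0$ and of the sequence. Taking $r=h_0^{-2/3}$ here, and $d=h_0^{-1/3}$ in Eq. (10), yields

$$
\mathcal X\ge c\,h_0^{5/3},\qquad T_K(d)/|K|\le C\,h_0^{7/3}\ln(1/h_0). \tag{16}
$$

We fix $h_0$ so small that the first bound is more than twice the second.

It remains to show that the replacement can be made at negligible extra cost. By transversality, every symmetric function $F\ge0$ obeys

$$
\int_{\partial\mathcal K}F\le C\int F,\qquad \int_\Sigma F\le C\delta^3\int F, \tag{17}
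$$

where $\Sigma$ is the layer of thickness $\delta^3$ around $\mathcal K$.

The field $u\hat{\bf z}-{\bf H}$ is continuous and divergence free. Let $\beta$ be its outward normal component on $\partial\mathcal K$, regarded as a surface charge. Then

$$
\partial_z(u1_{\mathcal K})=\nabla\cdot({\bf H}1_{\mathcal K})-\beta,\qquad \partial_z(u1_{\mathcal K^c})=\nabla\cdot({\bf H}1_{\mathcal K^c})+\beta. \tag{18}
$$

On the vertical faces $|\beta|\le|{\bf H}|$. The two end faces lie in $|z|\ge\frac32$, where $u^2=n^2\le C(Un+W)$. Equation (17) thus bounds $\beta/\delta$ in $L^2(\partial\mathcal K)$. The trace map from $\dot H^1$ to $L^2(\partial\mathcal K)$ is compact, and so is its adjoint. Along a further subsequence, $\beta/\delta\to\beta_0$ strongly in $\|\cdot\|_*$.

The functions $u1_{\mathcal K}/\delta$ have a common compact support, and by Eq. (18) their $z$ derivatives converge weakly. They therefore converge to a distribution $u_0$ with

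$$
\partial_zu_0=\nabla\cdot({\bf H}_01_{\mathcal K})-\beta_0 .
$$

Since $\int Un=O(\delta^2)$, this distribution is supported in the convex set $\bar\Omega\cap\bar{\mathcal K}$. Given $\eta>0$, we contract $u_0$ slightly toward an interior point and mollify it. This produces a smooth $v$, compactly supported in $\Omega\cap\mathcal K$, with the same integral as $u_0$ and with $\|\partial_z(v-u_0)\|_*\le\eta$.

The new state is

$$
\tilde\psi=\psi\min\{1,\ {\rm dist}({\bf x},\mathcal K)/\delta^3\}+\psi_K,
$$

where $\psi_K$ is built with this $v$. By Eq. (17), the cutoff in $\Sigma$ adds at most $O(\delta^3)$ to $S$. It changes the density there by $O(\delta^3)$ in $L^1$ and $O(\delta^{3/2})$ in $L^2$. The total normalization mismatch is $o(\delta)$, and we remove it with $\tau$.

By Eqs. (9) and (18), $\partial_z(\tilde\psi^2-\bar n)$ is the divergence of

$$
{\bf H}1_{\mathcal K^c}+\delta{\bf H}_01_{\mathcal K}+{\bf H}_K,
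$$

up to an error of at most $[\eta+o(1)]\delta$ in $\|\cdot\|_*$. The cross term between the last two fields is $o(\delta^2)$ because ${\bf H}_K/\delta\rightharpoonup0$. Weak convergence also gives $\|{\bf H}\|^2_{\mathcal K}=\delta^2\|{\bf H}_0\|^2_{\mathcal K}+\|{\bf H}-\delta{\bf H}_0\|^2_{\mathcal K}+o(\delta^2)$. Hence

$$
\limsup\frac{\mathcal G[\tilde\psi]-\mathcal G[\psi]}{\delta^2}\le T_K(d)-|K|\mathcal X+C\eta .
$$

For small $\eta$ this is negative by Eq. (16). No sequence of symmetric states can therefore come within $o(\delta^2)$ of $\min\mathcal G$, which proves (B).

*Droplet size and number*— Define

$$
a=\Big(\frac{3\pi\sigma}{2\Lambda}\Big)^{1/3},\qquad \mathcal G_*=\Lambda a^2\phi\int h^{7/3}d\boldsymbol\rho=\frac{45}{52}\Lambda a^2M .
$$

Then $r_0=\delta aZ$, and Eq. (5) says that $\min\mathcal G\simeq\delta^2\mathcal G_*$.

For the upper bound we use round droplets. As $\phi\to0$, the $z$ integral in Eq. (10) becomes

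$$
\frac{\sigma\pi^{3/2}\phi^{1/2}h^2}{d}+\frac{\Lambda\phi^2h^3d^2}{3\pi}.
$$

Its minimum is $\Lambda a^2\phi h^{7/3}$, at $d=a\sqrt{\pi/\phi}\,h^{-1/3}$. We approximate $h^{-1/3}$ by a step function on the squares in Eq. (11), and refine the squares after taking $\phi\to0$. This gives the required upper bound.

The lower bound rests on a one-dimensional inequality. Put

$$
s=\sqrt{1-z^2},\qquad \alpha=\frac{16}{3\pi},\qquad \Psi(\theta)=\min\{\theta,(1-\theta)^2\}.
$$

We claim that every nonnegative $A\in H_0^1(-1,1)$ satisfies

$$
\mathcal J\equiv\int_{-1}^1\Big[2\alpha\sqrt A+A'^2-\Big(4+\frac\alpha s\Big)A\Big]dz\ \ge\ \frac18\int_{-1}^1s^2\,\Psi(A/s^2)\,dz. \tag{19}
$$

By density it suffices to treat smooth, compactly supported $A$. Set $\theta=A/s^2$. Integrating by parts and using $\int(2s^2-\alpha s)\,dz=0$, we find

$$
\mathcal J=\int\big[s^4\theta'^2+2s^2(\theta-1)^2-\alpha s(\sqrt\theta-1)^2\big]dz .
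$$

The odd function $k(z)=\int_0^z(2s^2-\alpha s)$ first rises and then falls on $[0,1]$, ending at $k(1)=0$. On that interval $(\alpha s^3/3-k)'=s[\alpha(1-z)-2s]\le0$. Hence $|k|\le\alpha s^3/3$, and $k^2/4s^4\le s^2/12$.

Let $g(\theta)=1$ for $\theta\le\frac19$, and $g(\theta)=\frac{81}{64}(1-\theta)^2$ otherwise. This function is continuous and satisfies $g\ge(\sqrt\theta-1)^2$. We use $s^4\theta'^2\ge kg'(\theta)\theta'-k^2g'^2/4s^4$, integrate the first term by parts, and use $s\ge s^2$. This gives

$$
\mathcal J\ge\int s^2\Big\{2(\theta-1)^2-(2-\alpha)g-\alpha(\sqrt\theta-1)^2-\frac{g'^2}{12}\Big\}dz .
$$

For $\theta<\frac19$ the braces equal $2\alpha\sqrt\theta-(4+\alpha)\theta+2\theta^2$, which is at least $\theta$. For $\theta\ge\frac19$ they are at least

$$
(1-\theta)^2\Big[2-\frac{81}{64}(2-\alpha)-\frac{9\alpha}{16}-\frac13\Big(\frac{81}{64}\Big)^2\Big]\ge\frac{(1-\theta)^2}{8}.
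$$

This proves Eq. (19).

We apply it to a ground state. On $\Omega$ define

$$
b_r=\big(\bar n+w_r-\max_\pm|w_r(\boldsymbol\rho,\pm h)|\big)_+,\qquad A=(r/a)^2b_r .
$$

The function $b_r$ vanishes at $z=\pm h$, and $\|b_r-\langle\chi\rangle_r\|_\Omega\to0$. It also obeys

$$
\|\partial_zw_r\|^2\ge(1-\Lambda^{-1})\|\partial_zb_r\|^2_\Omega-\Lambda\|\partial_z\bar n\|^2. \tag{20}
$$

Let an overline denote the average with weight $dr/r$ over $a\Lambda\le r\le a\phi^{-1/2}/\Lambda$. This range has logarithmic length $\frac12\Lambda-2\ln\Lambda$. We insert Eqs. (12)–(14) and (20) into Eq. (7). The term $-\frac2r\int\chi$ in Eq. (13) and the last term of Eq. (20) each cost $O(\mathcal G_*/\Lambda)$. What remains is

$$
\frac{\mathcal G}{\delta^2}\ge\overline{\frac{\Lambda a^4}{8r^2}\int_\Omega\big[2\alpha\sqrt A+(\partial_zA)^2\big]+\sigma\mathcal I_r}-o(\mathcal G_*).
$$

On each chord we rescale $z$ by $h$ and $A$ by $h^{4/3}$, and apply Eq. (19). The linear term becomes $\frac18\Lambda a^2\int_\Omega p\,b_r$, with

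$$
p=h^{-2/3}\big[4+\alpha(1-z^2/h^2)^{-1/2}\big].
$$

The integral $\int p\,dz$ is bounded in $\boldsymbol\rho$, so this linear functional is continuous in the norm $\|\partial_zb_r\|_\Omega$. That norm stays bounded, and $b_r\rightharpoonup\bar n$. The linear term therefore tends to $\frac18\Lambda a^2\int p\,\bar n=\mathcal G_*$, and

$$
\frac{\mathcal G}{\delta^2}\ge\mathcal G_*+\overline{\frac{\Lambda a^4}{64r^2}\int_\Omega A_*\Psi(A/A_*)+\sigma\mathcal I_r}-o(\mathcal G_*). \tag{21}
$$

This matches the upper bound and proves Eq. (5).

The matching also shows that, for some $r$ in the range, both terms under the overline in Eq. (21) are $o(\mathcal G_*)$. Since $\Psi$ is Lipschitz, we may replace $A$ there by $\hat A=(r/a)^2\langle\chi\rangle_r=|F_{\bf x}|/\pi(\delta a)^2$.

Choose a point ${\bf x}'$ uniformly in the liquid, and then a center ${\bf x}$ uniformly in the horizontal disc of radius $\delta r$ around it. The center has probability density $\langle\chi\rangle_r/\int\chi$, so it lies in $\Omega$ with probability tending to one. Given ${\bf x}$, the point ${\bf x}'$ is uniform in $F_{\bf x}$. The two small terms say that the expectations of

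$$
\frac{\Psi(\hat A/A_*)}{\hat A/A_*}\,1_\Omega\qquad\text{and}\qquad \hat A^{-1/2}\Big(\frac{{\rm Per}\,F_{\bf x}}{2\sqrt{\pi|F_{\bf x}|}}-1\Big)
$$

tend to zero. As $A_*\le1$, both $\hat A/A_*$ and the isoperimetric ratio tend to one in probability.

The components $F_i$ of $F_{\bf x}$ satisfy

$$
{\rm Per}\,F_{\bf x}\ge\sum_i2\sqrt{\pi|F_i|}\ge\frac{2\sqrt\pi\,|F_{\bf x}|}{\sqrt{\max_i|F_i|}} .
$$

With probability tending to one, a single round component therefore holds almost all of the area and contains ${\bf x}'$. Its diameter is at most half its perimeter, which is $O(\delta a)$. Since $r/a\ge\Lambda\to\infty$, it avoids the edge of the disc with probability tending to one. It is then a full component of the cross-section.

Finally, $A_*({\bf x})/A_*({\bf x}')\to1$ in probability, by continuity of $A_*$ in $\Omega$. This gives the areas stated in (C). Dividing the filling $\bar n$ by $\pi r_0^2A_*$ gives the areal density, and $\int h^{2/3}d\boldsymbol\rho=3\pi\kappa^2/4$ gives Eq. (6).

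*Halo*— The identity (7) also limits the low-density halo found in Ref. [2]. Where the density is below $n_0/4$ we have $W\ge W_0n/2$. In any state, and for any $N$, these regions hold at most $2(E-E_0)/e_0$ atoms. By Eq. (4), their share of the ground state is $O(N^{-2/9})$.

*Conclusions and outlook*— We have shown that rotational symmetry breaking is a property of the global minimizer of Eq. (1), for all $a_s<a_{dd}$ and $\phi\le1$, once the system is large. Oblate confinement is not needed. The limiting envelope, Eq. (2), is independent of both $a_s$ and $\gamma_{\rm QF}$. At low filling, Eq. (6) provides the large-$\nu$ counterpart of the phase diagram of Ref. [2].

These results are asymptotic, and we have not estimated the atom number at which they set in. For the largest state shown in Ref. [2], with $N=2\times10^5$, Eq. (2) gives $\kappa\approx4$ and $\phi\approx0.05$, so the filling condition is easily met. However, the correction (5) is then comparable to the terms of Eq. (3), and Eq. (6) gives about four times the 19 droplets of that state. Quantitative use of these formulas requires larger systems.

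Our bounds do not determine the lattice in which the droplets arrange, the detailed pattern at intermediate filling, or the regime $\phi>1$. Phase coherence between droplets lies beyond the functional (1).
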